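\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Harmonic maps and Ricci curvature]{Small energy regularity for harmonic maps and the Ricci curvature of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\eps$-regularity theorem, the almost monotonicity of the scaled energy, and the energy gap for smooth harmonic maps do not hold uniformly under a lower Ricci bound, even on noncollapsed domains. For every $n\ge3$ there are metrics on $S^n$, converging to the round one with Ricci curvature bounded below, which carry nonconstant harmonic maps to $S^2$ of arbitrarily small energy. For $n\ge4$ we also find nonconstant harmonic maps of finite energy on manifolds with $\Ric\ge0$ and almost Euclidean volume growth. We then prove a monotonicity formula and an $\eps$-regularity theorem which depend only on a $W^{2,q}$ bound for the metric, $q>\max\{2,n/2\}$. They apply under an $L^q$ bound on the Ricci curvature when small balls have almost Euclidean volume. This range of $q$ is sharp in dimensions three and four.
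\end{abstract}
\maketitle

\section{Introduction}
In this paper we study how the small energy estimates for critical points of
\[
E(u)=\int_M|du|^2\,d\vol_g
\]
depend on the geometry of the domain. Here $(M,g)$ is a smooth Riemannian manifold of dimension $n\ge3$, the target $N$ is a closed submanifold of a Euclidean space, and $u\in H^1_{\rm loc}(M,N)$. The map $u$ is \emph{stationary harmonic} if it is critical for compactly supported variations of both the target and the domain. Smooth harmonic maps are stationary. Put
\[
\theta(x,r)=r^{2-n}\int_{B_r(x)}|du|^2\,d\vol_g .
\]
The regularity theory rests on two estimates, valid for $r\le r_0$. The first is the almost monotonicity inequality
\begin{equation}\label{mono}
\theta(x,s)\le C\,\theta(x,r)\qquad\text{for }s\le r,
\end{equation}
and the second is the $\eps$-regularity theorem
\begin{equation}\label{epsreg}
\theta(x,r)\le\eps_0\quad\Longrightarrow\quad r^2\sup_{B_{r/2}(x)}|du|^2\le C\,\theta(x,r).
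\end{equation}
On a closed manifold \eqref{epsreg} gives an energy gap: harmonic maps of small energy are constant.

These estimates are due to Schoen and Uhlenbeck \cite{SU82} for minimizers, to Schoen \cite{Sch84} for smooth maps, and to Price \cite{Pri83}, Evans \cite{Eva91} and Bethuel \cite{Bet93} for stationary maps. They underlie the blow-up analysis of Lin \cite{Lin99} and the rectifiability theorems of Naber and Valtorta \cite{NV17}. Their constants depend on two-sided bounds for the sectional curvature of $M$ and on its injectivity radius.

For special targets much less is needed. If $N$ has nonpositive curvature, the Bochner formula gives \eqref{epsreg} with constants depending only on a lower Ricci bound, and Schoen and Yau \cite{SY76} have shown that harmonic maps of finite energy from complete noncompact manifolds with $\Ric\ge0$ are constant. Choi \cite{Cho82} has proved a gradient estimate under a lower Ricci bound for maps into regular balls. More recently Gigli \cite{Gig22}, Mondino and Semola \cite{MS22}, and Gennaioli \cite{Gen26} have obtained Lipschitz estimates of these kinds on RCD spaces.

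For general targets, Shi \cite{Shi96} and Lin \cite{Lin97} have proved partial regularity of minimizers on rough domains. Ge, Jiang and Zhang \cite{GJZ19} have shown that continuous harmonic maps from Alexandrov spaces are Lipschitz. Ishizuka and Wang \cite{IW08} treat weakly harmonic maps for VMO metrics, with an inequality like \eqref{mono} as a hypothesis. To our knowledge it has remained open whether \eqref{mono} and \eqref{epsreg} hold for general targets with constants depending only on lower bounds for the Ricci curvature and the volume.

Our main result answers this question negatively in every dimension $n\ge3$. Let $g_0$ be the round metric on $S^n$, and put $K_3=0$ and $K_n=n-1$ for $n\ge4$.

\begin{thm}\label{closed}
Let $n\ge3$, $p<\infty$ and $\eps>0$. There are a smooth metric $g$ on $S^n$ and a smooth harmonic map $u$ from $(S^n,g)$ to the round $S^2$ such that
\begin{enumerate}[a.]
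\item $\Ric_g\ge(K_n-\eps)g$;
\item $\|g-g_0\|_{C^0}+\|g-g_0\|_{W^{1,p}}+\|g-g_0\|_{W^{2,2}}<\eps$;
\item $E(u)<\eps$;
\item $\theta(x,r)\ge c(n)>0$ for some $x\in S^n$ and some $r<\eps$.
\end{enumerate}
\end{thm}

Parts c and d contradict any uniform version of \eqref{mono}, of \eqref{epsreg}, and of the energy gap. On $\R^n$, $n\ge3$, harmonic maps of finite energy are constant for every target (see for example \cite{Sea82}). The same construction shows that this Liouville theorem and that of \cite{SY76} have no common generalization.

\begin{thm}\label{open}
Let $n\ge4$ and $\eps>0$. There is a complete smooth metric $g$ on $\R^n$ with $\Ric_g\ge0$ and asymptotic volume ratio at least $1-\eps$ which admits a nonconstant smooth harmonic map to the round $S^2$ with finite energy.
\end{thm}

In both examples the energy concentrates near a small $(n-2)$-sphere, which is made minimal by a change of metric in a thin tube. Such a change can be small in $W^{2,q}$ only when $q\le2$. Our next result shows that above the scaling exponent $n/2$ this is the only obstruction.

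\begin{thm}\label{sobolev}
Let $q>\max\{2,n/2\}$, and let $g$ be a smooth metric on $B_2\subset\R^n$ with
\begin{equation}\label{bounds}
\Lambda^{-1}I\le(g_{ij})\le\Lambda I,\qquad\|g_{ij}\|_{W^{2,q}(B_2)}\le\Lambda .
\end{equation}
There are $C,\eps_0>0$, depending only on $n,q,\Lambda,N$, such that every stationary harmonic map $u\in H^1(B_2,N)$ satisfies
\[
r^{2-n}\int_{B_r(x)}|du|^2\,d\vol_g\le C\,E(u)\qquad\text{whenever }B_r(x)\subset B_{3/2}.
\]
If $E(u)\le\eps_0$, then $u$ is smooth in $B_1$ and $\sup_{B_1}|du|^2\le C\,E(u)$.
\end{thm}

The balls in this theorem are Euclidean. For $q>n$ the metric is uniformly Lipschitz and the statement is classical.

\begin{cor}\label{integral}
Let $q>\max\{2,n/2\}$, and let $(M^n,g)$ be closed and connected with
\begin{equation}\label{class}
\|\Ric\|_{L^q}\le\Lambda,\qquad\vol B_r(x)\ge(1-\delta_n)\omega_nr^n\quad\text{for all }x\in M,\ r\le\Lambda^{-1},
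\end{equation}
where $\delta_n$ is the constant of Theorem \ref{anderson}. Then \eqref{mono} and \eqref{epsreg} hold for stationary harmonic maps, with $r_0,\eps_0,C$ depending only on $n,q,\Lambda,N$. If also $\operatorname{diam}M\le\Lambda$, the energy gap depends only on the same data.
\end{cor}

By part b, the metrics of Theorem \ref{closed} satisfy \eqref{class} with $q=2$ and a fixed $\Lambda$. Hence the range of $q$ is sharp for $n=3$ and $n=4$. In particular, in dimension three the threshold is $2$ and not the scaling exponent $3/2$. We do not treat $2<q\le n/2$ for $n\ge5$. We also do not decide whether Theorem \ref{open} holds for $n=3$.

The paper is arranged as follows. In Subsection \ref{sec-metric} we construct the metric. In Subsection \ref{sec-ineq} we prove a sharp lower bound for the weighted energy of a concentrated map of degree one. We use it in Subsection \ref{sec-exist} to solve a penalized minimization problem, whose Lagrange multiplier is absorbed into the metric. Theorems \ref{closed} and \ref{open} follow in Subsection \ref{sec-proofs}. Section \ref{sec-positive} contains the monotonicity formula and the proofs of Theorem \ref{sobolev} and Corollary \ref{integral}. The results we quote are stated in Appendix \ref{app}.

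\section{Lower Ricci bounds}\label{sec-negative}
In this section $k=n-2$, and $(M,g_0)$ is either the round sphere or $\R^n$, with
\[
g_0=ds^2+\ell(s)^2g_{S^{n-1}}.
\]
On the sphere $\ell=\sin s$. On $\R^n$ we take $\ell$ smooth and concave, equal to $\sin s$ near $0$, and with $\ell'$ equal to a positive constant for large $s$. In both cases $g_0$ has bounded geometry and nonnegative sectional curvature.

The group $O(n-1)\subset O(n)$ acts isometrically and fixes a geodesic $Z$. We have
\[
M\setminus Z=\Omega\times S^k,\qquad g_0=h_0+w_0^2\,g_{S^k},
\]
where $h_0=ds^2+\ell^2d\vartheta^2$ and $w_0=\ell\sin\vartheta$, $0<\vartheta<\pi$. In the region where $\ell=\sin s$, the surface $(\Omega,h_0)$ has curvature $1$ and
\begin{equation}\label{round}
\nabla^2_{h_0}w_0=-w_0h_0,\qquad|dw_0|_{h_0}^2=1-w_0^2 .
\end{equation}
Fix a point in this region at which $w_0=R\le1/4$. Choose a conformal coordinate $y\in\mathbb C$ centered there, and write $D_r=\{|y|<r\}$. After scaling $y$, we may assume that $\overline D_2$ lies in this region and that $R/2\le w_0\le2R$ on $D_2$. Fix $\chi\in C_c^\infty(D_2)$ with $0\le\chi\le1$ and $\chi=1$ on $D_1$. The symbols $\nabla$ and $\Delta$ without a subscript refer to the flat metric $|dy|^2$.

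For a warped product $h+w^2g_{S^k}$ the Ricci tensor has no mixed terms. On the base, and on a unit vector $V$ tangent to the fibre, it is given by
\begin{equation}\label{ricci}
\Ric|_{T\Omega}=K_h\,h-\frac kw\nabla_h^2w,\qquad
\Ric(V,V)=-\frac{\Delta_hw}{w}+(k-1)\frac{1-|dw|_h^2}{w^2},
\end{equation}
where $K_h$ is the Gauss curvature.

\subsection{The metric}\label{sec-metric}
We make $w$ constant near $y=0$ by a logarithmic cut-off. A superharmonic correction of $w$ then repairs the curvature along the fibre, and a conformal change repairs the curvature along the base. A related effect, the vanishing of gradients of harmonic functions at cone points, was used in \cite{DN23} to disprove other uniform estimates under lower curvature bounds.

Let $\rho>0$ be small and $\eta=1/|\log\rho|$. In this subsection constants may depend on the choices above but not on $\rho$, and $o(1)$ tends to zero uniformly as $\rho\to0$. Fix a smooth $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$, and put
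\[
t(y)=\beta\big(\eta\log(|y|/\rho^2)\big).
\]
Then $t=0$ on $D_{\rho^2}$, $t=1$ outside $D_\rho$, and
\begin{equation}\label{cutoff}
|y||\nabla t|+|y|^2|\nabla^2t|\le C\eta .
\end{equation}
Let $f$ be a smooth radial function supported in $\{\rho^2/2\le|y|\le2\rho\}$, with $0\le f\le\eta/|y|$ everywhere and $f=\eta/|y|$ for $\rho^2\le|y|\le\rho$. Let
\[
F=\eta\rho\,(|y|^2+\rho^4)^{-1/2}(|y|^2+\rho^2)^{-1/2}.
\]
Denote by $\Psi,\Phi$ the smooth radial solutions of $\Delta\Psi=f$ and $\Delta\Phi=F$ which vanish at $0$.

Write $r=|y|$. We have $r\Psi'(r)=\int_0^rf(s)s\,ds$, and similarly for $\Phi$. Since $f,F\le\eta/r$,
\begin{equation}\label{first}
0\le\Psi'\le\eta\min\{1,2\rho/r\},\qquad0\le\Phi'\le\eta .
\end{equation}
Moreover $\Psi=0$ on $D_{\rho^2/2}$, and the eigenvalues of $\nabla^2\Psi$ are $\Psi'/r$ and $f-\Psi'/r$. Therefore
\begin{equation}\label{second}
f+|\nabla^2\Psi|\le CF,\qquad F\ge\frac{\eta}{2\rho}\ \text{ on }D_\rho,\qquad\int_{\mathbb C}F^2\le C\eta^2(1+|\log\rho|)\le C\eta .
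\end{equation}
It follows that $\Psi$ and $\Phi$ tend to zero in $C^1(\overline D_2)$ and in $C^2(\overline D_2\setminus D_1)$. By the interior $L^2$ estimate for $\Delta$ they also tend to zero in $W^{2,2}(D_2)$.

For constants $A_1,A_2>0$ define on $D_2$
\[
w=R+t\,(w_0-R)-A_1\chi\Psi,\qquad h=e^{-2A_2\chi\Phi}h_0,
\]
and let $w=w_0$, $h=h_0$ elsewhere. For small $\rho$ this gives a smooth metric $g_\rho=h+w^2g_{S^k}$ on $M$, equal to $g_0$ outside $D_2\times S^k$.

\begin{lem}\label{metric}
There are $A_1,A_2>0$, independent of $\rho$, such that as $\rho\to0$,
\begin{enumerate}[a.]
\item $g_\rho\to g_0$ in $C^0$, in $W^{2,2}$, and in $W^{1,p}$ for every $p<\infty$;
\item $\Ric_{g_\rho}\ge(K_n-o(1))g_\rho$ on $D_2\times S^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|w_0-R|\le C|y|$, estimates \eqref{cutoff} and \eqref{first} give
\begin{equation}\label{lower}
w=w_0+o(1),\qquad dw=t\,dw_0+o(1),\qquad h\to h_0\ \text{in }C^1 .
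\end{equation}
The function $(t-1)(w_0-R)$ is supported in $\overline D_\rho$. Its gradient is bounded, and its Hessian is bounded by $C(1+f)$. Together with \eqref{second} this proves part a.

For part b, \eqref{round} and \eqref{lower} yield
\begin{equation}\label{hessian}
\nabla_h^2w=-t\,w_0h_0+\mathcal R-A_1\chi\nabla^2\Psi+o(1).
\end{equation}
Here $\mathcal R$ collects the terms of $\nabla^2_{h_0}(t(w_0-R))$ which contain a derivative of $t$. By \eqref{cutoff},
\[
-C_0f\,|dy|^2\le\mathcal R\le C_0f\,|dy|^2,
\]
with $C_0>0$ independent of $A_1,A_2$. Take $A_1=2C_0$. Since $\chi\Delta\Psi=f$ and $h$ is conformal to $|dy|^2$, the $h$-trace of $\mathcal R-A_1\chi\nabla^2\Psi$ is nonpositive. Hence $\Delta_hw\le-2tw_0+o(1)$. By \eqref{round}, \eqref{ricci} and \eqref{lower},
\[
\Ric(V,V)\ge2t+(k-1)\big[1+(1-t^2)(w_0^{-2}-1)\big]-o(1).
\]
If $k=1$, this is at least $-o(1)$. If $k\ge2$, we use $w_0\le1/2$ to bound it from below by
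\[
2t+k-1+2(1-t)-o(1)=n-1-o(1).
\]

On the base, $K_hh=h_0+A_2\Delta(\chi\Phi)|dy|^2=h_0+A_2\chi F|dy|^2+o(1)$. Thus \eqref{ricci}, \eqref{second} and \eqref{hessian} give
\[
\Ric|_{T\Omega}\ge\big(1+kt-o(1)\big)h_0+(A_2-C_1)\chi F\,|dy|^2,
\]
where $C_1$ does not depend on $A_2$. Take $A_2=C_1+1$. Where $t=1$, the right side is at least $(n-1-o(1))h$. Where $t<1$ we are in $D_\rho$, and the same bound holds because $F\ge\eta/(2\rho)\to\infty$.
\end{proof}

An $O(n-1)$-invariant map $u:M\to S^2$ corresponds to a map $v:\Omega\to S^2$. By conformal invariance in dimension two,
\begin{equation}\label{reduced}
E_{g_\rho}(u)=|S^k|R^k\,\cE(v),\qquad\cE(v)=\int_\Omega a\,|dv|_{h_0}^2\,d\vol_{h_0},\qquad a=(w/R)^k .
\end{equation}
If $v\in H^1_{\rm loc}(\Omega,S^2)$ and $\cE(v)<\infty$, then $u\in H^1_{\rm loc}(M,S^2)$, because $Z$ has codimension at least two. Put $\delta=\rho^2/4$. Then $a=1$ on $D_{2\delta}$.

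Let $v_\lambda$ be the map whose stereographic coordinate is $\lambda\chi(y)/y$, extended by a constant outside $D_2$. We orient the projection so that $v_\lambda$ preserves orientation on $D_1$. The next lemma says that this bubble has energy below $8\pi$.

\begin{lem}\label{test}
If $\rho$ is small enough, then $\cE(v_\lambda)\le8\pi-\lambda^2$ for all sufficiently small $\lambda>0$.
\end{lem}

\begin{proof}
On $D_1$ we have $|\nabla v_\lambda|^2=8\lambda^2(\lambda^2+|y|^2)^{-2}$, and this function has integral $8\pi$ over $\mathbb C$. On $D_2\setminus D_1$ we have $a|\nabla v_\lambda|^2\le C\lambda^2$. Since $a=1$ near $0$,
\[
\limsup_{\lambda\to0}\frac{\cE(v_\lambda)-8\pi}{\lambda^2}\le C+8\int_{D_1\setminus D_{2\delta}}\frac{a-1}{|y|^4}\,dy .
\]
Let $\xi=\nabla w_0(0)$. As $|w-R|\le C|y|$, on $D_1$ we have
\[
a-1=\frac kR\big(t\,\xi\cdot y-A_1\Psi\big)+O(|y|^2).
\]
The term $t\,\xi\cdot y$ is odd and contributes nothing. The last term contributes $O(|\log\rho|)$. For $2\rho^2\le r\le\rho$ we have $\Psi'(r)\ge\eta(1-\rho^2/r)\ge\eta/2$, so $\Psi\ge\eta\rho^2/2$ outside $D_{3\rho^2}$. The integral is therefore at most $-c\eta\rho^{-2}+C|\log\rho|$, which tends to $-\infty$.
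\end{proof}

\subsection{A lower bound for concentrated maps}\label{sec-ineq}
From now on $\rho$ is fixed so that Lemma \ref{test} holds. Fix $b\in C_c^\infty(D_{2\delta})$ with $b\ge0$ and $b=|y|^2$ on $D_\delta$. For $v\in H^1(D_{2\delta},S^2)$ define, in polar coordinates $(r,\varphi)$,
\[
\cM(v)=\int b|\nabla v|^2dy,\qquad\cA_v(r)=\int_{D_r}J(v)\,dy,\qquad T_v(r)=\int_0^{2\pi}|\partial_\varphi v(r,\varphi)|^2d\varphi,
\]
where $J(v)=v\cdot(\partial_1v\times\partial_2v)$.

\begin{lem}\label{sharp}
For every $\tau>0$ there are $r_1\in(0,\delta)$ and $\kappa\in(0,1)$ such that the following holds whenever $\cM(v)\le\kappa$.
\begin{enumerate}[a.]
\item The average of $T_v$ over $(r_1,\delta)$ with respect to $dr/r$ is at most $1/(4\pi)$.
\item There is an integer $\deg v$ with $|\cA_v(r)-4\pi\deg v|\le1$ for all $r\in[r_1,\delta]$.
\item If $\deg v=1$, then $\displaystyle\int_{D_\delta}(1+\tau|y|^2)|\nabla v|^2dy\ge8\pi$.
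\end{enumerate}
\end{lem}

\begin{proof}
For $\sigma\in(0,1]$ solve, in the direction of decreasing $r$,
\begin{equation}\label{ode}
r\,c'(r)=-\sigma\big(1-c^2+\tau r^2\big),\qquad c(\delta)=0 .
\end{equation}
As long as $c\le1$, it increases when $r$ decreases. We claim that for $\sigma=1$ it reaches the value $1$ at a positive radius. Otherwise $z=(1-c)/(1+c)$ is positive on $(0,\delta]$ and satisfies
\[
rz'=2z+\frac{2\tau r^2}{(1+c)^2}\ge2z+\frac{\tau r^2}2 .
\]
This gives $r^{-2}z(r)\le\delta^{-2}-\frac\tau2\log(\delta/r)$, which is negative for small $r$. The claim follows. The crossing of the value $1$ is transversal, so it persists for some $\sigma<1$. Fix such a $\sigma$, let $r_1$ be the radius at which $c=1$, and put $c=1$ on $[0,r_1]$.

Choose $L_0\in(0,1]$ so that Lambert's area preserving chart is $\sigma^{-1/2}$-Lipschitz on spherical caps of radius $L_0$, and put $T_0=L_0^2/(2\pi)$. The length $L$ of the curve $v|_{\partial D_r}$ satisfies $L^2\le2\pi T_v(r)$. If $T_v(r)\le T_0$, the curve lies in such a cap. Theorem \ref{degree} and the planar isoperimetric inequality then give, for a.e.\ such $r$,
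\begin{equation}\label{iso}
\operatorname{dist}\big(\cA_v(r),4\pi\mathbb Z\big)\le\frac{L^2}{4\pi\sigma}\le\frac{T_v(r)}{2\sigma}.
\end{equation}

The Dirichlet energy of $v$ on $D_\delta\setminus D_{r_1}$ is at most $\kappa r_1^{-2}$. This number bounds both $\int_{r_1}^\delta T_v\,dr/r$ and the oscillation of $\cA_v$ on $[r_1,\delta]$. For small $\kappa$ we obtain part a. Applying \eqref{iso} at a radius where $T_v$ is at most its average, we also obtain an integer $\deg v$ with
\[
|\cA_v(r)-4\pi\deg v|\le T_0/2\qquad\text{on }[r_1,\delta].
\]
This proves part b. It also shows that
\begin{equation}\label{iso2}
|\cA_v(r)-4\pi\deg v|\le\frac{T_v(r)}{2\sigma}\qquad\text{for a.e. }r\in[r_1,\delta].
\end{equation}
Indeed, this is \eqref{iso} when $T_v(r)\le T_0$, and it follows from the preceding bound otherwise.

For part c, note that $2cJ(v)\le|\partial_rv|^2+c^2r^{-2}|\partial_\varphi v|^2$. Hence
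\[
(1+\tau r^2)|\nabla v|^2\ge2cJ(v)+(1-c^2+\tau r^2)\,r^{-2}|\partial_\varphi v|^2 .
\]
We integrate over $D_\delta$, integrate the first term by parts in $r$, and use \eqref{ode} and \eqref{iso2}:
\[
\int_{D_\delta}(1+\tau r^2)|\nabla v|^2dy\ge\int_{r_1}^\delta|c'|\Big(2\cA_v+\frac{T_v}\sigma\Big)dr\ge8\pi\int_{r_1}^\delta|c'|\,dr=8\pi .\qedhere
\]
\end{proof}

\subsection{Existence of the harmonic map}\label{sec-exist}
For $\gamma\ge0$ define the smooth invariant metric
\[
g_{\rho,\gamma}=h+R^2(a+\gamma b)^{2/k}g_{S^k}.
\]
It differs from $g_\rho$ only on $D_{2\delta}\times S^k$, and it converges smoothly to $g_\rho$ as $\gamma\to0$. As in \eqref{reduced}, an invariant map has energy $|S^k|R^k(\cE+\gamma\cM)(v)$ for this metric.

\begin{prop}\label{exist}
There are arbitrarily small $\gamma>0$ for which $(M,g_{\rho,\gamma})$ admits a smooth invariant harmonic map $u$ to $S^2$ whose reduction $v$ satisfies
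\[
\cE(v)+\gamma\cM(v)\le16\pi,\qquad\int_{D_\delta}|\nabla v|^2dy\ge7\pi .
\]
\end{prop}

\begin{proof}
Let $\tau\in(0,1)$ be small, and let $r_1,\kappa$ be given by Lemma \ref{sharp}. We minimize
\[
\cF=\cE+8\pi\kappa^{-2}\cM^2
\]
over the class of maps $v\in H^1_{\rm loc}(\Omega,S^2)$ with $\cM(v)\le\kappa$ and $\deg v=1$. We have $\cM(v_\lambda)=O(\lambda^2|\log\lambda|)$ and $\cA_{v_\lambda}(\delta)\to4\pi$. So $v_\lambda$ belongs to the class for small $\lambda$, and Lemma \ref{test} gives $\inf\cF<8\pi$.

\emph{Existence of a minimizer.} We follow the argument of Brezis and Coron \cite{BC83}. Let $v_j$ be a minimizing sequence which converges to $v$ weakly in $H^1_{\rm loc}$ and almost everywhere. By lower semicontinuity $\cF(v)\le\inf\cF<8\pi$. In particular $\cM(v)<\kappa$, so $\deg v$ is defined. We must show that it equals $1$.

Put $z_j=v_j-v$ and expand $J(v_j)$. By dominated convergence $v_j\times\partial_iv\to v\times\partial_iv$ in $L^2(D_\delta)$, so the terms linear in $\nabla z_j$ have integrals tending to zero. Thus, for $r\le\delta$,
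\[
\cA_{v_j}(r)-\cA_v(r)=\int_{D_r}v_j\cdot(\partial_1z_j\times\partial_2z_j)\,dy+o(1).
\]
Since $a=1$ on $D_\delta$, it follows that
\begin{equation}\label{loss}
\limsup_j|\cA_{v_j}(r)-\cA_v(r)|\le\frac12\limsup_j\int_{D_\delta}|\nabla z_j|^2\le\frac12\limsup_j\int_{D_\delta}|\nabla v_j|^2<4\pi .
\end{equation}
By Lemma \ref{sharp}a and Fatou's lemma, there are $r\in(r_1,\delta)$ and a subsequence along which $T_{v_j}(r)\le1/(2\pi)$ and the traces of $v_j$ on $\partial D_r$ converge to that of $v$, weakly in $H^1$ and uniformly. These curves have length at most $1$, so for large $j$ they lie in one open hemisphere. The integrals over them of a fixed primitive of the area form converge. By Theorem \ref{degree}, $\cA_{v_j}(r)-\cA_v(r)\to0$ modulo $4\pi$. With \eqref{loss} this gives $\cA_{v_j}(r)\to\cA_v(r)$. Hence $\deg v=1$, and $v$ is a minimizer.

\emph{The multiplier.} Put $\gamma=16\pi\kappa^{-2}\cM(v)$. By Lemma \ref{sharp}c,
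\begin{equation}\label{squeeze}
\cE(v)+\frac\gamma2\cM(v)=\cF(v)<8\pi\le\int_{D_\delta}|\nabla v|^2dy+\tau\cM(v).
\end{equation}
Since $\int_{D_\delta}|\nabla v|^2dy\le\cE(v)$, we get $\cM(v)>0$ and $0<\gamma<2\tau$. Since $\tau\cM(v)\le1$, the two inequalities in the statement also follow from \eqref{squeeze}, and so does
\begin{equation}\label{outside}
\int_{\Omega\setminus D_\delta}a\,|dv|^2_{h_0}\,d\vol_{h_0}\le\tau .
\end{equation}

\emph{Stationarity.} Let $u$ be the invariant map defined by $v$. Consider the variations $(u+s\zeta)/|u+s\zeta|$ and $u\circ\exp(sX)$, where the function $\zeta:M\to\R^3$ and the vector field $X$ are smooth, compactly supported and invariant. Along them $\cE$ and $\cM$ are differentiable and $\cA(\delta)$ is continuous. Since $\cM(v)<\kappa$, they stay in the class for small $s$. Hence the derivative of $\cF$ at $s=0$ vanishes. By the choice of $\gamma$, it equals the derivative of $\cE+\gamma\cM$.

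The first variations of $E_{g_{\rho,\gamma}}$ at $u$ are linear in $\zeta$ and $X$ and are invariant under $O(n-1)$. By averaging over the group, they vanish for all compactly supported $\zeta$ and $X$. So $u$ is stationary harmonic on $(M,g_{\rho,\gamma})$.

\emph{Smoothness.} If $x\notin Z$, then $\theta(x,r)$ is bounded by a constant times the Dirichlet energy of $v$ on a disc of radius $Cr$. This tends to zero with $r$, so $u$ is smooth near $x$ by Theorem \ref{bethuel}. Next, there is $r_2>0$, independent of $\tau$, such that the balls $B_{r_2}(x)$ with $x\in Z$ do not meet $D_2\times S^k$. On these balls the metric is $g_0$, and by \eqref{outside} the energy is at most $|S^k|R^k\tau$. For small $\tau$, Theorem \ref{bethuel} applies on all of them.
\end{proof}

\subsection{Proof of Theorems \ref{closed} and \ref{open}}\label{sec-proofs}
On the sphere, first choose $R$ with $4R<\eps$ and $16\pi|S^k|R^k<\eps$. Next choose $\rho$ so small that Lemma \ref{test} holds and that, by Lemma \ref{metric}, $g_\rho$ satisfies parts a and b of Theorem \ref{closed} with $\eps/2$. Finally take $\gamma$ and $u$ from Proposition \ref{exist}, with $\gamma$ so small that $g=g_{\rho,\gamma}$ satisfies parts a and b. Part c follows from $E(u)\le16\pi|S^k|R^k$.

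If $\rho$ and $\gamma$ are small, the set $D_\delta\times S^k$ has diameter less than $4R$, since the fibre over $y=0$ has diameter $\pi R$. This set carries energy at least $7\pi|S^k|R^k$. This is part d with $r=4R$, and Theorem \ref{closed} is proved.

On $\R^n$, choose $\ell$ with $\ell'(\infty)^{n-1}\ge1-\eps$. This number is the asymptotic volume ratio of $g_0$, and a compactly supported change of metric does not affect it. Since $n\ge4$, Lemma \ref{metric} gives $\Ric>0$ on $D_2\times S^k$ for $g_{\rho,\gamma}$ when $\rho$ and then $\gamma$ are small. Elsewhere the metric is $g_0$, which has $\Ric\ge0$. The map of Proposition \ref{exist} is nonconstant and has finite energy. This proves Theorem \ref{open}.\qed

\section{Integral curvature bounds}\label{sec-positive}
In this section $g$ satisfies \eqref{bounds}, balls are Euclidean, and constants depend only on $n,q,\Lambda,N$. After decreasing $q$ we may assume $\max\{2,n/2\}<q<n$. Put
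\[
\alpha=2-\frac nq\in(0,1),\qquad A^{ij}=\sqrt{\det g}\,g^{ij}.
\]
By the Sobolev inequalities, $A$ is bounded in $W^{2,q}(B_2)\cap C^{0,\alpha}(B_2)$. Let $\mu=A^{ij}\,\partial_iu\cdot\partial_ju\,dz$ be the energy measure, extended by zero outside $B_2$. Stationarity means that, for all $X\in C_c^\infty(B_2,\R^n)$,
\begin{equation}\label{stationary}
\int\operatorname{div}X\,d\mu+\int X^l\,\partial_lA^{ij}\,\partial_iu\cdot\partial_ju\,dz-2\int A^{ij}\,\partial_iX^l\,\partial_lu\cdot\partial_ju\,dz=0 .
\end{equation}

\subsection{Monotonicity formula}
The middle term of \eqref{stationary} is the error term. We have no pointwise bound for $\nabla A$, and we use instead the following form of Adams' trace inequality \cite{Ada71}. This is the only place where $q>2$ is needed.

\begin{lem}\label{trace}
Let $B=B_r(x)\subset B_2$, and let $\nu$ be a measure concentrated on $B$ with $\nu(B_s(z))\le Ks^{n-2}$ for all $z\in\R^n$ and $s>0$. Then, for smooth $H$,
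\[
\int|H|\,d\nu\le CK\|H\|_{W^{1,q}(B_2)}\,r^{n-3+\alpha}.
\]
\end{lem}

\begin{proof}
For $z\in B$ we have
\[
|H(z)|\le Cr^{-n}\int_B|H|+C\int_B\frac{|\nabla H(z')|}{|z-z'|^{n-1}}\,dz'.
\]
By the Sobolev and H\"older inequalities the first term is at most $Cr^{\alpha-1}\|H\|_{W^{1,q}}$, and $\nu(B)\le Kr^{n-2}$. For the second term let $q'=q/(q-1)$. By Fubini's theorem,
\[
\int\nu(B_s(z'))^{q'}dz'\le(Ks^{n-2})^{q'-1}\,\omega_ns^n\,\nu(B).
\]
We decompose the kernel over the dyadic radii $s\le2r$ and use H\"older's inequality. The $\nu$-integral of the second term is then at most
\[
C\|\nabla H\|_{L^q}\sum_ss^{1-n}\|\nu(B_s(\cdot))\|_{L^{q'}}\le C\|\nabla H\|_{L^q}K^{1/q}\nu(B)^{1/q'}\sum_ss^{1-2/q}.
\]
Since $q>2$, the last sum is at most $Cr^{1-2/q}$. Finally $(n-2)/q'+1-2/q=n-3+\alpha$.
\end{proof}

Let $|z|_x=\langle A(x)^{-1}z,z\rangle^{1/2}$. Fix a smooth nonincreasing $\psi:[0,\infty)\to[0,1]$ and $c_0\in(0,1)$, depending only on $n$ and $\Lambda$, such that $\psi(|z|_x)$ is supported in $B_1$ and equals $1$ on $B_{c_0}$. Define
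\[
\Theta(x,r)=r^{2-n}\int\psi\big(|z-x|_x/r\big)\,d\mu(z).
\]
Then $r^{2-n}\mu(B_{c_0r}(x))\le\Theta(x,r)\le r^{2-n}\mu(B_r(x))$.

We first bound the scaled energy and then put that bound back into the error term. The same two steps are used in \cite{Sin17} for non-homogeneous integrands. Here the error at one point involves balls with other centers, so the bound must be proved for all centers at once.

\begin{thm}\label{monotone}
We have $s^{2-n}\mu(B_s(x))\le CE(u)$ for all $|x|\le3/2$ and $s>0$. Moreover
\[
\frac d{dr}\Big(\Theta(x,r)+CE(u)\,r^\alpha\Big)\ge0\qquad\text{whenever }B_r(x)\subset B_{3/2}.
\]
\end{thm}

\begin{proof}
For $t<2$ let
\[
K(t)=\sup\{s^{2-n}\mu(B_s(x)):|x|\le t,\ s>0\}.
\]
Since $g$ is smooth, $K(t)$ is finite by Theorem \ref{bethuel}. We use no quantitative information from this fact.

Suppose $B_r(x)\subset B_{t'}$ with $t'<2$, and write $\varrho=|z-x|_x$. Inserting $X=\psi(\varrho/r)(z-x)$ in \eqref{stationary} gives
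\begin{align*}
r^{n-1}\partial_r\Theta(x,r)={}&-\frac2r\int\psi'(\varrho/r)\,\big(A^{ij}\partial_i\varrho\,\partial_ju\big)\cdot\big((z-x)^l\partial_lu\big)\,dz\\
&+\int\psi(\varrho/r)\,(z-x)^l\partial_lA^{ij}\,\partial_iu\cdot\partial_ju\,dz .
\end{align*}
We have $A(x)\nabla\varrho=(z-x)/\varrho$. So the first term becomes nonnegative when $A(z)$ is replaced by $A(x)$, and this replacement costs at most $Cr^\alpha\mu(B_r(x))$. The second term is bounded in absolute value by $Cr\int_{B_r(x)}|\nabla A|\,d\mu$. The restriction of $\mu$ to $B_r(x)$ satisfies the hypothesis of Lemma \ref{trace} with $K=2^{n-2}K(t')$. Therefore
\begin{equation}\label{diffineq}
\partial_r\Theta(x,r)\ge-CK(t')\,r^{\alpha-1}.
\end{equation}

Now let $3/2\le t<t'\le7/4$, $|x|\le t$, and $\bar r=\varsigma(t'-t)$ with $\varsigma\in(0,1)$. For $s\le c_0\bar r$, integration of \eqref{diffineq} gives
\[
s^{2-n}\mu(B_s(x))\le C\,\Theta(x,s/c_0)\le C\bar r^{2-n}E(u)+C\varsigma^\alpha K(t').
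\]
For $s>c_0\bar r$ the left side is at most $C\bar r^{2-n}E(u)$ trivially. Fix $\varsigma$ with $C\varsigma^\alpha\le1/2$. Then
\[
K(t)\le\tfrac12K(t')+C(t'-t)^{2-n}E(u).
\]
Iterate this along $t_j=7/4-\lambda^j/4$, where $\lambda\in(0,1)$ satisfies $\lambda^{2-n}<2$. Since $K(7/4)<\infty$, we obtain $K(3/2)\le CE(u)$. The second assertion is now \eqref{diffineq} with $t'=3/2$.
\end{proof}

\subsection{$\eps$-regularity theorem}
\begin{proof}[Proof of Theorem \ref{sobolev}]
The first assertion is contained in Theorem \ref{monotone}. Suppose $0<E(u)\le\eps_0$. Then the scaled energy is at most $C\eps_0$ on every ball centered in $B_{3/2}$. If $\eps_0$ is small, Theorem \ref{bethuel} applied on sufficiently small balls shows that $u$ is smooth in $B_{3/2}$.

For the gradient bound we use the point selection of \cite{Sch84}. Let $x_0$ maximize $(5/4-|x|)|\nabla u(x)|$ over $\overline B_{5/4}$. We may assume that the maximum is positive. Put $L=|\nabla u(x_0)|$ and $d=(5/4-|x_0|)/2$. On $B_d(x_0)$ we have $|\nabla u|\le2L$, and hence $|\partial_i(A^{ij}\partial_ju)|\le CL^2$ by the harmonic map equation. The interior gradient estimate for equations with $C^{0,\alpha}$ coefficients gives, for $0<s\le d$,
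\[
L\le C\Big(s^{-n}\int_{B_s(x_0)}|\nabla u|^2\Big)^{1/2}+CsL^2 .
\]
By Theorem \ref{monotone},
\[
sL\le C_2E(u)^{1/2}+C_2(sL)^2 .
\]
If $4C_2^2\eps_0^{1/2}<1$, this inequality excludes the value $sL=2C_2E(u)^{1/2}$. Letting $s$ increase from $0$ to $d$, we conclude that $dL<2C_2E(u)^{1/2}$. Thus $\sup_{B_1}|\nabla u|\le8dL\le CE(u)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integral}]
Theorem \ref{anderson} provides a harmonic chart of definite size around every point. Since $q>n/2$, the bounds \eqref{bounds} persist, with a uniform constant, when a smaller ball of such a chart is rescaled to $B_2$. Theorem \ref{sobolev}, applied on coordinate balls of radius comparable to $r$, gives \eqref{mono} and \eqref{epsreg}.

If $\operatorname{diam}M\le\Lambda$ and $E(u)$ is small, then \eqref{epsreg} shows that $u(M)$ lies in a small ball of $N$. The squared distance from the center of this ball is strictly convex there. Its composition with $u$ is subharmonic on the closed manifold $M$, which forces $du=0$.
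\end{proof}

\appendix
\section{Background results}\label{app}
The first statement is the classical theory of stationary maps. See \cite{Pri83,Eva91,Bet93} and the book \cite{LW08}.

\begin{thm}\label{bethuel}
There is $\eps_1=\eps_1(n,N)>0$ with the following property. Let $u$ be a stationary harmonic map from a smooth manifold $(M^n,g)$ to $N$. For each compact set in $M$ there is $r_0>0$, independent of $u$, such that for $x$ in this set and $s\le r\le r_0$ we have $\theta(x,s)\le2\theta(x,r)$, and $u$ is smooth near $x$ if $\theta(x,r)\le\eps_1$. The radius $r_0$ depends only on the local geometry of $g$, and it is uniform on regions of bounded geometry.
\end{thm}

The next statement follows from the integrality of the degree of $H^1$ maps between two-spheres \cite{BC83}, by gluing $v$ to an extension of its trace with values in the hemisphere.

\begin{thm}\label{degree}
Let $v\in H^1(D_r,S^2)$. Suppose that its trace belongs to $H^1(\partial D_r)$ and takes values in an open hemisphere on which the area form equals $d\varpi$. Then
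\[
\int_{D_r}J(v)\,dy-\int_{\partial D_r}v^*\varpi\in4\pi\mathbb Z .
\]
\end{thm}

The last statement is Anderson's estimate of the harmonic radius in its $L^q$ form \cite{And90,Pet97}.

\begin{thm}\label{anderson}
There is $\delta_n>0$ such that, if $q>n/2$ and the closed manifold $(M^n,g)$ satisfies \eqref{class}, then every point is the center of a harmonic chart defined on a Euclidean ball of radius $r_H=r_H(n,q,\Lambda)>0$ in which
\[
\tfrac12I\le(g_{ij})\le2I,\qquad r_H^{1-n/q}\|\partial g_{ij}\|_{L^q}+r_H^{2-n/q}\|\partial^2g_{ij}\|_{L^q}\le1 .
\]
\end{thm}

\end{document}
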